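\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}

\title[Elastic Navier--Stokes--Poisson equations]{A short proof of global existence for the
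3D compressible elastic Navier--Stokes--Poisson equations in half-spaces and exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wu and Wang on global $H^2$ solutions of the damped
compressible elastic Navier--Stokes--Poisson equations in a half-space or an exterior domain.
In Lagrangian coordinates the system is a strongly damped wave equation. After a Fourier
transform in time its viscous and elastic parts form a single elliptic system, uniformly in the
frequency. This observation replaces all tangential and normal derivative estimates, and one
contraction argument on $0\le t<\infty$ produces the solution. Both domains, both boundary
conditions for the potential and both background charges are treated together. We also show that
one clause of the original statement, the $H^3$ regularity of the electric field, needs more
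than a $C^3$ boundary, and we prove it for $C^{3,1}$ boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a charged, compressible, viscoelastic fluid that fills a half-space or the
region outside an obstacle. Wu and Wang \cite{WW} derived a model for such a fluid and proved
that small $H^2$ perturbations of the rest state give rise to unique global solutions. Our
purpose is to prove their theorem by a much shorter argument.

Let $\Omega$ be $\R^3_+$, or a connected open subset of $\R^3$ with bounded complement and $C^3$
boundary. The density $\rho$, velocity $u$, deformation gradient $\F$ and electrostatic potential
$\phi$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
(\rho u)_t+\diver(\rho u\otimes u)+\na P(\rho)
 =\mu\Delta u+(\mu+\lambda)\na\diver u+c^2\diver(\rho\F\F^T)+\rho\na\phi-\alpha\rho u,\\
\F_t+u\cdot\na\F=\na u\,\F,\\
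\Delta\phi=\rho-e^{-\ka\phi}
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. Here $\mu,c,\alpha>0$, $2\mu+3\lambda\ge0$, and $P$ is smooth with
$P'>0$. The parameter $\ka\in\{0,1\}$ selects the background charge: it is constant for $\ka=0$
and follows the Boltzmann law for $\ka=1$. With $\nu$ the outer normal, the initial and boundary
conditions are
\begin{equation}\label{ibc}
\begin{cases}
(\rho,u,\F)|_{t=0}=(\rho_0,u_0,\F_0),\\
u|_{\pa\Omega}=0,\quad\text{and either}\quad \phi|_{\pa\Omega}=0\quad\text{or}\quad
 \na\phi\cdot\nu|_{\pa\Omega}=0,\\
(\rho,u,\F,\phi)\to(1,0,\I,0)\quad\text{as }|x|\to\infty.
\end{cases}
\end{equation}

Two neighbouring systems have been studied extensively. Without the electric field and the
friction, \eqref{sys} is the compressible viscoelastic system. Small global solutions were
constructed by Qian and Zhang \cite{QZ} in the whole space and by Qian \cite{Q} in domains with
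boundary. Without the elasticity, it is the Navier--Stokes--Poisson system. Liu, Luo and Zhong
\cite{LLZ} treated exterior domains with friction. Recently Liu, Wu and Zhong \cite{LWZ} removed
the friction for that system, for $H^3$ data and the Neumann condition. The proofs in
\cite{LLZ,LWZ,WW} follow the scheme of Matsumura and Nishida \cite{MN}: one estimates tangential
derivatives, then normal derivatives of the density, and recovers the remaining derivatives from
the Stokes system. We know of no other proof of the theorem of \cite{WW}.

\emph{Comments on the method.} In terms of the Lagrangian displacement $\eta$, the linear part of
the momentum equation is
\[
\eta_{tt}+\alpha\eta_t-\diver(S_1\na\eta_t+S_0\na\eta)-\na\psi,
\]
where $S_1$ and $S_0$ are the viscous and elastic Lam\'e tensors and $\psi$ is the potential.
Three energy identities control $\eta_{tt}$, $\eta_t$ and $\na\psi$. The difficulty is to get
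three space derivatives of $\eta$ and $\eta_t$ from
$\diver(S_1\na\eta_t+S_0\na\eta)$, because $S_1$ and $S_0$ are not proportional. At time
frequency $\tau$, however, the relevant tensor is $(i\tau S_1+S_0)/(1+i\tau)$, and its real part
is a convex combination of $S_1$ and $S_0$. Textbook elliptic regularity therefore applies
uniformly in $\tau$, and Plancherel's theorem gives the estimate (Lemma \ref{key}). The resulting
linear theory loses no derivatives, so the nonlinear problem is solved by contraction.

\emph{Comments on earlier ideas.} The Lagrangian form of the viscoelastic system, in which the
elastic force is exactly linear, is known; see Jiang and Jiang \cite{JJ}. Small solutions of
strongly damped quasilinear wave equations in bounded domains were studied by Kawashima and
Shibata \cite{KS}. Reducing a resolvent problem to a Lam\'e system with complex coefficients is a
familiar device for compressible flow \cite{ST,DT}, and Ishigaki and Kobayashi \cite{IK} use it
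for the linearized viscoelastic system in an exterior domain. Danchin and Tolksdorf \cite{DT}
combine it with Lagrangian coordinates and a global fixed point argument in bounded domains. The
use of Plancherel's theorem for maximal $L^2$ regularity goes back to de Simon \cite{dS}. Our
three energy identities are linear counterparts of \cite[Lemmas 3.1--3.3]{WW}.

\emph{The contribution of this paper} is to combine these ideas so that no resolvent has to be
constructed and no low-frequency expansion is needed. The energy identities supply every
lower-order term, including the nonlocal electric force, and the Fourier transform is used only
to gain space derivatives. No result of \cite{WW} is used. Table \ref{tab} compares the two proofs.

\begin{table}[htbp]
\caption{The two proofs}\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
 & Wu--Wang \cite{WW} & This paper\\
\midrule
Higher derivatives, half-space & Section 4 (four lemmas) & Lemma \ref{key}\\
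Higher derivatives, exterior domain & Section 5 (five lemmas) & the same lemma\\
Nonlinear terms & estimated in each lemma & Lemma \ref{nonlin}\\
Existence & local theory (quoted), continuation & one contraction\\
Boltzmann background & by modification of the proof & included\\
\bottomrule
\end{tabular}
\end{table}

We now state the result, which is \cite[Theorem 1.1]{WW}. Parts (i) and (ii) there are the cases
$\ka=0$ and $\ka=1$.

\begin{Theorem}\label{main}
Fix $\ka\in\{0,1\}$ and one of the two boundary conditions for $\phi$. There are $\delta_0,C>0$
with the following property. Suppose that $u_0\in H^2\cap H^1_0$, $\varphi_0\in H^3\cap H^1_0$,
\[
\F_0=(\I+\na\varphi_0)^{-1},\qquad \rho_0\det\F_0=1,\qquad
\delta:=\|(\rho_0-1,u_0,\F_0-\I)\|_{H^2}+\|\varphi_0\|_{L^2}<\delta_0 .
\]
Then \eqref{sys}--\eqref{ibc} has a unique global solution in the class
\begin{equation}\label{class}
\begin{cases}
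\rho-1,\ \F-\I\in C([0,\infty);H^2),\qquad \rho_t,\ \F_t\in C([0,\infty);H^1),\\
u\in C([0,\infty);H^2\cap H^1_0)\cap L^2(0,\infty;H^3),\\
u_t\in C([0,\infty);L^2)\cap L^2(0,\infty;H^1_0),\\
\na\phi,\ \ka\phi,\ \na\phi_t,\ \ka\phi_t\in C([0,\infty);H^2).
\end{cases}
\end{equation}
Moreover $\F^{-1}=\I+\na\varphi$ with $\varphi\in C([0,\infty);H^3\cap H^1_0)$, and for all
$t\ge0$
\begin{equation}\label{bound}
\|(\rho-1,u,\F-\I,\na\phi,\ka\phi,\na\phi_t,\ka\phi_t)\|_{H^2}
+\|(\rho_t,\F_t)\|_{H^1}+\|u_t\|_{L^2}+\|\varphi\|_{H^3}\le C\delta .
\end{equation}
If $\Omega=\R^3_+$ or $\pa\Omega\in C^{3,1}$, then also
\begin{equation}\label{top}
\na\phi\in C([0,\infty);H^3),\qquad \sup_{t\ge0}\|\na\phi(t)\|_{H^3}\le C\delta .
\end{equation}
\end{Theorem}

\begin{Remark}
The conditions $u_0|_{\pa\Omega}=\varphi_0|_{\pa\Omega}=0$ are those under which \cite{WW} works
(see Section 2.1 there). Thus $\varphi=\Delta^{-1}\diver\F^{-1}$ for the Dirichlet Laplacian. The
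further constraint $\F_0^{lk}\pa_l\F_0^{ij}=\F_0^{lj}\pa_l\F_0^{ik}$ listed in \cite{WW} holds
automatically, because $\F_0^{-1}$ is a gradient.
\end{Remark}

\begin{Remark}
In \cite{WW}, \eqref{top} is asserted for $C^3$ boundaries, although the elliptic estimate used
there \cite[Lemma 2.6]{WW} reaches only $\na\phi\in H^2$. For $C^3$ boundaries \eqref{top} is
false in general, already at $t=0$; see Appendix \ref{app}. This is the only place where we
assume more than \cite{WW}. Every other assertion is proved for $C^3$ boundaries.
\end{Remark}

\noindent\textbf{Notation.} Function spaces are over $\Omega$. We write $\|\cdot\|$ for the $L^2$
norm and $(f,g)=\int_\Omega f\cdot g$. Constants implied by $\lesssim$ depend only on $\Omega$ and
the coefficients of \eqref{sys}. We put $(\na v)_{ij}=\pa_jv_i$ and take the divergence of a
matrix row by row. For a Banach space $Z$ we abbreviate $L^2_tZ=L^2(0,\infty;Z)$ and
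$H^1_tZ=H^1(0,\infty;Z)$, and $C_bZ$ is the space of bounded continuous maps $[0,\infty)\to Z$.
Recall that $H^1_tZ\subset C_bZ$. We use freely the Sobolev embeddings, and the fact that
multiplication by an $H^2$ function is bounded on $L^2$, $H^1$ and $H^2$.

Section \ref{s2} contains the Lagrangian formulation and three auxiliary lemmas. The linear
problem is solved in Section \ref{s3}, and its higher regularity is proved in Section \ref{s4}.
Section \ref{s5} completes the proof of Theorem \ref{main}. Appendix \ref{app} contains the
counterexample and plays no part in that proof.

\section{Preliminaries}\label{s2}

\subsection{Reformulation}

If $\na\chi\in L^2$, there is a constant $\chi_\infty$ with
$\|\chi-\chi_\infty\|_{L^6}\lesssim\|\na\chi\|$; see \cite[Section II.6]{G}. Hence
\[
V=\{\chi\in L^6:\ \na\chi\in L^2,\ \ka\chi\in L^2,\ \text{and }\chi|_{\pa\Omega}=0
\text{ in the Dirichlet case}\}
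\]
is a Hilbert space for $(\chi,\chi')_V=(\na\chi,\na\chi')+\ka(\chi,\chi')$. Cutting off at
infinity shows that the subspace $V_c$ of functions with bounded support is dense. Functions in
$W^{1,6}$ tend to zero at infinity, so when $\na\phi\in H^1$ the condition $\phi\to0$ is
equivalent to $\phi\in L^6$. In the class \eqref{class}, the Poisson equation together with its
boundary and far-field conditions therefore reads
\begin{equation}\label{poisson}
\phi\in V,\qquad (\na\phi,\na\chi)+(\rho-e^{-\ka\phi},\chi)=0\quad\text{for all }\chi\in V_c .
\end{equation}

Let $x=y+\eta(y,t)$ be the position of the particle labelled $y\in\Omega$, with $\eta=0$ on
$\pa\Omega$. Suppose that $\id+\eta(t)$ is a diffeomorphism of $\Omega$ with inverse $X(t)$. Put
$\E=(\I+\na\eta)^{-1}$ and $J=\det(\I+\na\eta)$. We look for a solution of the form
\begin{equation}\label{ansatz}
u=\eta_t\circ X,\qquad \F=(\I+\na\eta)\circ X,\qquad \rho=J^{-1}\circ X,\qquad \phi=\psi\circ X.
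\end{equation}
Since $(\pa_t+u\cdot\na)(h\circ X)=h_t\circ X$ and $\na u=(\na\eta_t\,\E)\circ X$, the first and
third equations of \eqref{sys} then hold identically. For $3\times3$ matrices $\xi$ define
\[
S_1\xi=\mu\xi+(\mu+\lambda)(\tr\xi)\I,\qquad S_0\xi=c^2\xi+P'(1)(\tr\xi)\I .
\]
As $\mu+\lambda>0$, for complex $\xi$ the numbers $S_j\xi:\bar\xi$ are real and
\begin{equation}\label{pos}
S_j\xi:\bar\xi\ge\min(\mu,c^2)|\xi|^2,\qquad j=0,1.
\end{equation}

We change variables in the weak form of the momentum equation, where a stress $\Sigma$ becomes
$J\Sigma\E^T$, and in \eqref{poisson}. These two equations are equivalent to
\begin{gather*}
\eta_{tt}+\alpha\eta_t=\diver\Big\{J\big[S_1(\na\eta_t\,\E)-(P(J^{-1})-P(1))\I\big]\E^T
 +c^2\na\eta\Big\}+\E^T\na\psi,\\
(J\E\E^T\na\psi,\na\chi)+(1-Je^{-\ka\psi},\chi)=0\quad\text{for all }\chi\in V_c .
\end{gather*}
Separating the linear terms, and using $(\diver\eta,\chi)=-(\eta,\na\chi)$ and the density of
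$V_c$, we arrive at
\begin{equation}\label{lin}
\begin{cases}
\eta_{tt}+\alpha\eta_t-\diver(S_1\na\eta_t+S_0\na\eta)-\na\psi=\diver N+f,\\
(\psi,\chi)_V+(\eta,\na\chi)=(g,\chi)+(G,\na\chi)\quad\text{for all }\chi\in V,\\
\eta|_{\pa\Omega}=0,\qquad(\eta,\eta_t)|_{t=0}=(\eta_0,\eta_1),
\end{cases}
\end{equation}
where $(N,f,g,G)=\cR(\eta,\psi)$ is given by
\begin{equation}\label{rem}
\begin{aligned}
N&=J\big[S_1(\na\eta_t\,\E)-(P(J^{-1})-P(1))\I\big]\E^T-S_1\na\eta_t-P'(1)(\diver\eta)\I,\\
f&=(\E^T-\I)\na\psi,\qquad g=Je^{-\ka\psi}-1+\ka\psi-\diver\eta,\qquad
G=(\I-J\E\E^T)\na\psi .
\end{aligned}
\end{equation}
Only the shape of these terms matters. Put $z=(\na\eta,\na\psi,\ka\psi)$. Let $q$ stand for any
function that is smooth near $0$ with $q(0)=0$, and $Q$ for any such function with $DQ(0)=0$ as
well. Since $J=1+\diver\eta+O(|\na\eta|^2)$,
\begin{equation}\label{shape}
N=q(z)\na\eta_t+Q(z),\qquad (f,g,G)=Q(z).
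\end{equation}

We shall work in the spaces
\[
\cA=H^1_tH^2,\qquad \cA_*=\cA\cap H^1_tL^{6/5},\qquad \cB=L^2_tH^2\cap H^1_tL^2 .
\]
Clearly $\cA\subset\cB$. Also $\cB\subset C_bH^1$, as one sees by extending to $\R^3$ and using
$\frac{d}{dt}\|w\|_{H^1(\R^3)}^2=2\int_{\R^3}w_t(w-\Delta w)$. The right-hand sides
$(N,f,g,G)$ will lie in $\cY=\cB\times\cA_*\times\cA_*\times\cA_*$. The unknown $U=(\eta,\psi)$
will lie in the Banach space
\begin{gather*}
\cX=\{(\eta,\psi):\ \eta\in C_bH^1_0,\ \ \eta_t\in H^1_tH^1_0,\ \ \psi\in H^1_tV,\ \ z\in\cA\},\\
\|U\|_{\cX}=\sup_{t\ge0}\|\eta\|+\|\eta_t\|_{H^1_tH^1}+\|z\|_{\cA}.
\end{gather*}
This norm controls $\na\eta_t$ in $\cB$, and hence
\begin{equation}\label{emb}
\|\eta\|_{C_bH^3}+\|\eta_t\|_{C_bH^2}+\|\eta_t\|_{L^2_tH^3}+\|z\|_{C_bH^2}\lesssim\|U\|_{\cX}.
\end{equation}

\subsection{Auxiliary Lemmas}

The first lemma is the classical regularity theorem for elliptic systems with constant
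coefficients.

\begin{Lemma}\label{ell}
Let $k\in\{1,2\}$; if $\Omega=\R^3_+$ or $\pa\Omega\in C^{3,1}$, then $k=3$ is also allowed. Let
$M$ be a constant linear map on $\mathbb C^{n\times3}$, $n\le3$, with $|M|\le\Lambda$ and
$\re(M\xi:\bar\xi)\ge\Lambda^{-1}|\xi|^2$. Let $v\in L^6$, $\na v\in L^2$, $g\in H^{k-1}$,
$G\in H^k$, and suppose that
\[
(M\na v,\na w)=(g,w)+(G,\na w)
\]
either for all $w\in H^1$ with bounded support, or for all such $w\in H^1_0$. In the second case
assume $v|_{\pa\Omega}=0$. Then $\na v\in H^k$ and
\[
\|\na v\|_{H^k}\le C(\Omega,\Lambda)\big(\|\na v\|+\|g\|_{H^{k-1}}+\|G\|_{H^k}\big).
\]
\end{Lemma}

\begin{proof}
Let $B$ be a ball with $2B\subset\Omega$, or a small ball centred on $\pa\Omega$. Interior and
boundary regularity for a $C^{k,1}$ boundary \cite[Theorems 4.16 and 4.18]{McL} give
\[
\|v\|_{H^{k+1}(\Omega\cap B)}\le C\big(\|v\|_{H^1(\Omega\cap2B)}+\|g\|_{H^{k-1}(\Omega\cap2B)}
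+\|G\|_{H^k(\Omega\cap2B)}\big).
\]
Subtract from $v$ its mean over $\Omega\cap2B$, unless $B$ is a boundary ball in the Dirichlet
case. Poincar\'e's inequality then replaces the $H^1$ norm of $v$ by the $L^2$ norm of $\na v$.
Cover $\Omega$ by such balls, so that the sets $\Omega\cap2B$ have bounded overlap and only
finitely many shapes, and sum the squares. The constant is uniform in $M$, because the admissible
$M$ form a compact set and a small change of $M$ can be moved into $G$ and absorbed.
\end{proof}

The next lemma contains every nonlinear estimate needed for the contraction.

\begin{Lemma}\label{nonlin}
For $U,U'$ in a small ball about $0$ in $\cX$,
\[
\|\cR(U)-\cR(U')\|_{\cY}\lesssim(\|U\|_{\cX}+\|U'\|_{\cX})\|U-U'\|_{\cX},\qquad \cR(0)=0.
\]
\end{Lemma}

\begin{proof}
The product rule and $H^1_tZ\subset C_bZ$ give
\begin{equation}\label{prod}
\|hh'\|_{\cA_*}\lesssim\|h\|_{\cA}\|h'\|_{\cA},\qquad \|hw\|_{\cB}\lesssim\|h\|_{\cA}\|w\|_{\cB}.
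\end{equation}
For the first we use $\|hh'\|_{L^{6/5}}\le\|h\|\|h'\|_{L^3}$, and for the second
$\|h_tw\|_{L^2_tL^2}\le\|h_t\|_{L^2_tL^\infty}\|w\|_{C_bL^2}$.

For small $z$ the chain rule and $H^2\subset L^\infty\cap W^{1,4}$ give
$\|q(z)\|_{H^2}\lesssim\|z\|_{H^2}$. The same holds for $Dq(z)-Dq(0)$, and
$\pa_tq(z)=Dq(z)z_t$, so $\|q(z)\|_{\cA}\lesssim\|z\|_{\cA}$. Now
\[
Q(z)-Q(z')=\Big(\int_0^1DQ(z'+s(z-z'))\,ds\Big)(z-z'),
\]
and the bracket is a smooth function of $(z,z')$ that vanishes at the origin. By \eqref{prod},
\[
\|Q(z)-Q(z')\|_{\cA_*}\lesssim(\|z\|_{\cA}+\|z'\|_{\cA})\|z-z'\|_{\cA}.
\]
Each $q$ is a linear map plus some $Q$, so also $\|q(z)-q(z')\|_{\cA}\lesssim\|z-z'\|_{\cA}$. The
remaining difference in \eqref{shape} is
$q(z)(\na\eta_t-\na\eta_t')+(q(z)-q(z'))\na\eta_t'$, and \eqref{prod} bounds it in $\cB$.
\end{proof}

The last lemma lets us pass between the two sets of coordinates.

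\begin{Lemma}\label{comp}
Let $\xi\in H^3\cap H^1_0$ be small in $H^3$. Then $\Xi=\id+\xi$ is a $C^1$ diffeomorphism of
$\overline\Omega$ that fixes $\pa\Omega$, and composition with $\Xi^{\pm1}$ preserves $H^1_0$, $V$
and $V_c$. For $0\le k\le3$ we have $\|h\circ\Xi^{\pm1}\|_{H^k}\lesssim\|h\|_{H^k}$, and
$h\circ\Xi^{\pm1}\in H^k$ depends continuously on $(\xi,h)\in H^3\times H^k$.
\end{Lemma}

\begin{proof}
We have $\xi\in C^1(\overline\Omega)$, and its extension by zero has Lipschitz constant at most
$\frac12$ on $\R^3$. So $\Xi$ is a bi-Lipschitz bijection of $\R^3$. It is the identity outside
$\Omega$, and therefore maps $\Omega$ onto $\Omega$. This gives the first sentence and the bound
for $k=0$. Continuity for $k=0$ follows by approximating $h$ by functions in $C_c(\Omega)$, since
$\Xi^{\pm1}$ depends continuously on $\xi$ in the uniform norm. The cases $k=1,2,3$ follow by
induction from
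\[
\na(h\circ\Xi)=(\na h\circ\Xi)(\I+\na\xi),\qquad
\na(h\circ\Xi^{-1})=\big(\na h\,(\I+\na\xi)^{-1}\big)\circ\Xi^{-1},
\]
because $(\I+\na\xi)^{\pm1}-\I$ is small in $H^2$ and continuous in $\xi$.
\end{proof}

\section{Lower-order Energy Estimates}\label{s3}

In this section and the next, \eqref{lin} is a linear problem. We are given
$\eta_0\in H^3\cap H^1_0$, $\eta_1\in H^2\cap H^1_0$ and $(N,f,g,G)\in\cY$, and we put
\[
D=\|\eta_0\|_{H^3}+\|\eta_1\|_{H^2}+\|(N,f,g,G)\|_{\cY}.
\]

\begin{Lemma}\label{energy}
Problem \eqref{lin} has a unique weak solution with $\eta\in C_bH^1_0$,
$\eta_t\in H^1_tH^1_0$ and $\psi\in H^1_tV$. It satisfies
\[
\|\eta\|_{C_bH^1}+\|\eta_t\|_{H^1_tH^1}+\|\na\eta\|_{H^1_tL^2}+\|\psi\|_{H^1_tV}\lesssim D .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1. Elimination of the potential.} Define $T:L^2\to V$ and $\zeta(t)\in V$ by
\[
(Tw,\chi)_V=(w,\na\chi),\qquad(\zeta,\chi)_V=(g,\chi)+(G,\na\chi)\qquad(\chi\in V).
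\]
Then $\|Tw\|_V\le\|w\|$, and $\|\zeta\|_{H^1_tV}\lesssim D$ because $V\subset L^6$. The second
equation of \eqref{lin} says that $\psi=\zeta-T\eta$. Since $(\na\psi,w)=(\psi,Tw)_V$, the first
equation becomes
\begin{equation}\label{weak}
(\eta_{tt},w)+a(\eta_t,w)+b(\eta,w)=\langle\ell,w\rangle\qquad(w\in H^1_0),
\end{equation}
where
\begin{gather*}
a(v,w)=\alpha(v,w)+(S_1\na v,\na w),\qquad b(v,w)=(S_0\na v,\na w)+(Tv,Tw)_V,\\
\langle\ell,w\rangle=-(N,\na w)+(f,w)+(\zeta,Tw)_V .
\end{gather*}
Both forms are symmetric. Write $a(w)=a(w,w)$ and $b(w)=b(w,w)$. By \eqref{pos},
\[
\|\na w\|^2+\|Tw\|_V^2\lesssim b(w)\lesssim\|w\|_{H^1}^2\lesssim a(w).
\]
Using $|(f,w)|\lesssim\|f\|_{L^{6/5}}\|\na w\|$, and likewise for $f_t$, we get
\begin{equation}\label{force}
|\langle\ell,w\rangle|+|\langle\ell_t,w\rangle|\le m(t)\,b(w)^{1/2},\qquad
\|m\|_{L^2(0,\infty)}\lesssim D .
\end{equation}
Since $N(0)\in H^1$ and $\eta_0,\eta_1\in H^2$, integration by parts also gives
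\begin{equation}\label{init}
|\langle\ell(0),w\rangle-a(\eta_1,w)-b(\eta_0,w)|\lesssim D\|w\| .
\end{equation}

\emph{Step 2. Three identities.} Take increasing finite-dimensional subspaces of $H^1_0$ that
contain $\eta_0$ and $\eta_1$ and have dense union. On each of them \eqref{weak} is a linear
system of ordinary differential equations, which we solve with the data $(\eta_0,\eta_1)$. For
this solution $\|\eta_{tt}(0)\|\lesssim D$ by \eqref{init}. Testing \eqref{weak} with $\eta_t$ and
with $\eta$, and its time derivative with $\eta_{tt}$, we obtain
\begin{align*}
\tfrac12\tfrac{d}{dt}\big(\|\eta_t\|^2+b(\eta)\big)+a(\eta_t)&=\langle\ell,\eta_t\rangle,\\
\tfrac{d}{dt}\big((\eta_t,\eta)+\tfrac12a(\eta)\big)+b(\eta)&=\langle\ell,\eta\rangle+\|\eta_t\|^2,\\
\tfrac12\tfrac{d}{dt}\big(\|\eta_{tt}\|^2+b(\eta_t)\big)+a(\eta_{tt})&=\langle\ell_t,\eta_{tt}\rangle .
\end{align*}
By \eqref{force}, each term containing $\ell$ is at most $Cm^2$ plus half of the dissipation on
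the left. The first identity bounds $\eta_t$ in $C_bL^2\cap L^2_tH^1$. This controls
$(\eta_t,\eta)$ and $\|\eta_t\|^2$ in the second, and altogether
\[
\sup_{t\ge0}\|\eta\|_{H^1}^2+\int_0^\infty\big(b(\eta)+a(\eta_t)+a(\eta_{tt})\big)\,dt\lesssim D^2 .
\]
A weak limit of these approximations solves \eqref{weak}, takes the initial data and obeys the
same bound. The bound includes $\|T\eta\|_{H^1_tV}\lesssim D$, which gives the estimate for
$\psi$. The first identity holds for any solution in the stated class, and yields uniqueness.
\end{proof}

\section{Higher-order Estimates in Half-spaces and Exterior Domains}\label{s4}

The following lemma is the heart of the proof. Let $\dot H^1_0$ be the Hilbert space of
$v\in L^6$ with $\na v\in L^2$ and $v|_{\pa\Omega}=0$, normed by $\|\na v\|$.

\begin{Lemma}\label{key}
Let $\eta\in H^1_t\dot H^1_0$ with $\eta(0)\in H^3$, and suppose that
$h:=-\diver(S_1\na\eta_t+S_0\na\eta)$ belongs to $L^2_tH^1$. Then $\na\eta\in\cA$ and
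\[
\|\na\eta\|_{\cA}\lesssim\|h\|_{L^2_tH^1}+\|\na\eta\|_{H^1_tL^2}+\|\eta(0)\|_{H^3}.
\]
\end{Lemma}

\begin{proof}
Subtracting $e^{-t}\eta(0)$, we may assume $\eta(0)=0$. Extend $\eta$ and $h$ by zero to $t<0$.
Then $\eta\in H^1(\R;\dot H^1_0)$ and the equation holds on all of $\R$. Take the Fourier
transform in $t$. For almost every $\tau$, the function
$v=(1+i\tau)\hat\eta(\tau)\in\dot H^1_0$ satisfies
\[
-\diver(M_\tau\na v)=\hat h(\tau),\qquad M_\tau=\theta S_1+(1-\theta)S_0,\qquad
\theta=\frac{i\tau}{1+i\tau}.
\]
Here $|\theta|\le1$ and $\re\theta=\tau^2/(1+\tau^2)\in[0,1]$. So $M_\tau$ is bounded, and
\eqref{pos} gives $\re(M_\tau\xi:\bar\xi)\ge\min(\mu,c^2)|\xi|^2$, both uniformly in $\tau$.
Lemma \ref{ell} with $k=2$ yields
\[
(1+\tau^2)\|\na\hat\eta(\tau)\|_{H^2}^2\lesssim\|\hat h(\tau)\|_{H^1}^2
+(1+\tau^2)\|\na\hat\eta(\tau)\|^2 .
\]
Integrate in $\tau$ and apply Plancherel's theorem.
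\end{proof}

\begin{Proposition}\label{linear}
Problem \eqref{lin} has a unique solution $U\in\cX$, and $\|U\|_{\cX}\lesssim D$.
\end{Proposition}

\begin{proof}
Take the solution from Lemma \ref{energy}. Its potential satisfies
\begin{equation}\label{psi}
(\na\psi,\na\chi)=(\diver\eta+g-\ka\psi,\chi)+(G,\na\chi)\qquad(\chi\in V_c).
\end{equation}
Lemma \ref{ell} with $k=1$ gives $\|\na\psi\|_{L^2_tH^1}\lesssim D$. Hence
\[
h=\diver N+f+\na\psi-\eta_{tt}-\alpha\eta_t
\]
satisfies $\|h\|_{L^2_tH^1}\lesssim D$, and Lemma \ref{key} gives $\|\na\eta\|_{\cA}\lesssim D$.
Now $\diver\eta+g-\ka\psi\in H^1_tH^1$ and $G\in H^1_tH^2$. Lemma \ref{ell} with $k=2$, applied to
\eqref{psi} and its time derivative, gives $\|(\na\psi,\ka\psi)\|_{\cA}\lesssim D$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\textbf{Step 1:} \emph{Solution in Lagrangian coordinates.}

Since $\na\varphi_0=\F_0^{-1}-\I$, we have $\|\varphi_0\|_{H^3}\lesssim\delta$. Apply Lemma
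\ref{comp} to $X_0=\id+\varphi_0$ and put
\[
\eta_0=X_0^{-1}-\id=-\varphi_0\circ X_0^{-1},\qquad\eta_1=u_0\circ X_0^{-1}.
\]
These functions vanish on $\pa\Omega$, and $\|\eta_0\|_{H^3}+\|\eta_1\|_{H^2}\lesssim\delta$.

For small $U\in\cX$ let $\mathcal S(U)$ be the solution of \eqref{lin} with these initial data and
right-hand side $\cR(U)$. By Proposition \ref{linear} and Lemma \ref{nonlin}, there is $C_1$ such
that
\[
\|\mathcal S(U)\|_{\cX}\le C_1\big(\delta+\|U\|_{\cX}^2\big),\qquad
\|\mathcal S(U)-\mathcal S(U')\|_{\cX}\le C_1(\|U\|_{\cX}+\|U'\|_{\cX})\|U-U'\|_{\cX}.
\]
If $\delta_0$ is small, $\mathcal S$ is a contraction of the closed ball of radius $2C_1\delta$.
Its fixed point $(\eta,\psi)$ solves \eqref{lin}--\eqref{rem} for all $t\ge0$.

\medskip
\textbf{Step 2:} \emph{Return to Eulerian coordinates.}

By \eqref{emb} and Lemma \ref{comp}, $X(t)=(\id+\eta(t))^{-1}$ exists for every $t$, and
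$(y,t)\mapsto(y+\eta(y,t),t)$ is a $C^1$ diffeomorphism. So the computation of Section \ref{s2}
applies, and \eqref{ansatz} defines a solution of \eqref{sys}--\eqref{ibc}. The initial values are
correct because $X(0)=X_0$. Put $\varphi=X-\id=-\eta\circ X$, so that $\F^{-1}=\I+\na\varphi$.

In the rest of this step every membership comes with a bound $C\delta$. From \eqref{emb}, Lemma
\ref{comp} and $\na\phi=(\E^T\na\psi)\circ X$ we obtain
\[
\rho-1,\ u,\ \F-\I,\ \na\phi,\ \ka\phi\in C_bH^2,\qquad\varphi\in C_bH^3,\qquad u\in L^2_tH^3,
\]
with $u=\varphi=0$ on $\pa\Omega$. The first three equations of \eqref{sys} now give
$\rho_t,\F_t\in C_bH^1$ and $u_t\in C_bL^2$. The chain rule gives
\[
u_t=\eta_{tt}\circ X-u\cdot\na u\in L^2_tH^1_0,\qquad
\phi_t=\psi_t\circ X-u\cdot\na\phi\in L^2_tV .
\]
We may therefore differentiate \eqref{poisson} in time:
\[
(\na\phi_t,\na\chi)+\ka(e^{-\ka\phi}\phi_t,\chi)=-(\rho_t,\chi)=-(\rho u,\na\chi)\qquad(\chi\in V_c).
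\]
The bilinear form on the left is bounded and coercive on $V$, uniformly in $t$, and is continuous
in $t$. Since $\rho u\in C_bL^2$, it follows that $\phi_t\in C_bV$. Then
$\rho_t+\ka e^{-\ka\phi}\phi_t\in C_bH^1$, and Lemma \ref{ell} with $k=2$ gives
$\na\phi_t,\ka\phi_t\in C_bH^2$. This proves \eqref{class} and \eqref{bound}. Finally
$\rho-e^{-\ka\phi}\in C_bH^2$, so Lemma \ref{ell} with $k=3$, applied to \eqref{poisson}, proves
\eqref{top} when $\Omega=\R^3_+$ or $\pa\Omega\in C^{3,1}$.

\medskip
\textbf{Step 3:} \emph{Uniqueness.}

Let $(\rho',u',\F',\phi')$ be any other solution in the class \eqref{class}; no smallness is
assumed. Put $(r,v,\K,\Phi)=(\rho-\rho',u-u',\F-\F',\phi-\phi')$. By continuity it suffices to
show that if $(r,v,\K)$ vanishes at some time, which we call $t=0$, then the solutions agree on a
short interval after it. On such an interval both densities lie in $[\frac12,\frac32]$, and
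constants may depend on the two solutions.

With $\Sigma=c^2\rho\F\F^T-P(\rho)\I$ we have $|\Sigma-\Sigma'|\le C(|r|+|\K|)$, and
\begin{align*}
r_t+u\cdot\na r&=-r\diver u-v\cdot\na\rho'-\rho'\diver v,\\
\K_t+u\cdot\na\K&=\na u\,\K-v\cdot\na\F'+\na v\,\F',\\
\rho(v_t+u\cdot\na v+\alpha v)-\diver(S_1\na v)
&=\diver(\Sigma-\Sigma')+\rho\na\Phi-\rho v\cdot\na u'-rW,
\end{align*}
where $W=u'_t+u'\cdot\na u'+\alpha u'-\na\phi'$ is square integrable in time with values in $L^3$.
Test these equations with $r$, $\K$ and $v$. Estimate the terms containing $\na\rho'$, $\na\F'$ and
$W$ by H\"older's inequality with exponents $2,3,6$, and absorb $\|v\|_{L^6}\lesssim\|\na v\|$
into the viscous term. For $Y=\|r\|^2+\|\K\|^2+\|\sqrt\rho\,v\|^2$ this gives
\[
\frac{dY}{dt}\le C\big(1+\|(\na u,\na u')\|_{L^\infty}+\|W\|_{L^3}^2\big)Y+C\|\na\Phi\|^2,
\]
and the coefficient of $Y$ is integrable.

Next, $r=-\diver j$ with $j=\int_0^t(\rho u-\rho'u')\,ds\in H^1_0$. By \eqref{poisson} and density,
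\[
(\na\Phi,\na\chi)+(e^{-\ka\phi'}-e^{-\ka\phi},\chi)=-(j,\na\chi)\qquad(\chi\in V).
\]
For $\chi=\Phi$ the second term is nonnegative, so
$\|\na\Phi\|^2\le\|j\|^2\le Ct\int_0^tY\,ds$. Gronwall's inequality for $Y+\int_0^tY\,ds$ gives
$Y=0$, and then $\Phi=0$. Theorem \ref{main} is proved. \qed

\appendix

\section{The Smoothness of the Boundary}\label{app}

\begin{Proposition}
There is an exterior domain with $C^3$ boundary such that, for either value of $\ka$ and either
boundary condition, some arbitrarily small data as in Theorem \ref{main} have
$\na\phi(0)\notin H^3$.
\end{Proposition}

\begin{proof}
The function $\omega(s)=\sum_{n\ge1}2^{-13n/4}\cos(2^ns)$ is $C^3$, but $\omega'$ belongs to
$H^{5/2}$ on no interval. Indeed, after multiplication by a nonnegative cutoff its Fourier
transform has size $2^{-9n/4}$ near $2^n$, for large $n$. Choose $\Omega$ so that $\pa\Omega$
contains
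\[
\Gamma=\{x_3=\omega(x_1)+\omega(x_2):\ 0<x_1,x_2<1\}.
\]

\emph{Step 1. If $\na\phi\in H^3$ and $\phi$ satisfies either boundary condition, then
$\na\phi=0$ on $\Gamma$.} The traces $p_j(x_1,x_2)$ of $\pa_j\phi$ are continuous and locally in
$H^{5/2}$. Hence they are locally in $H^{5/2}$ along almost every line parallel to an axis. The
two boundary conditions give, respectively,
\[
p_1=-\omega'(x_1)p_3,\quad p_2=-\omega'(x_2)p_3;\qquad\qquad p_3=\omega'(x_1)p_1+\omega'(x_2)p_2 .
\]
If a $p_j$ on a right-hand side were nonzero at some point, we could solve for $\omega'$ along a
nearby line and find $\omega'\in H^{5/2}$ on an interval. So these $p_j$ vanish, and then so do the
others.

\emph{Step 2. There is $\sigma\in C_c^\infty(\Omega)$ with $\na T\sigma\not\equiv0$ on $\Gamma$,}
where $T$ is as in Lemma \ref{energy}. Let $\beta\in C^2_c(\Gamma)$ be nonzero with mean zero, and
let $\pi$ be the nearest-point projection onto $\pa\Omega$, which is $C^2$ near $\pa\Omega$. Take
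$\chi_0\in C^2(\overline\Omega)$ with bounded support and $\int_\Omega\chi_0=0$, equal near
$\pa\Omega$ to $(\beta\circ\pi)\operatorname{dist}(\cdot,\pa\Omega)$ in the Dirichlet case and to
$\beta\circ\pi$ in the Neumann case. Then $\chi_0$ satisfies the boundary condition,
$\na\chi_0\not\equiv0$ on $\Gamma$, and $\int_\Omega(\Delta-\ka)\chi_0=0$.

On a bounded Lipschitz domain, every $L^2$ function of mean zero is the divergence of an $H^1_0$
field \cite[Theorem III.3.1]{G}. So $(\Delta-\ka)\chi_0=\diver\sigma$ for some $\sigma\in H^1_0$,
that is, $\chi_0=T\sigma$. By Lemma \ref{ell} the map $\na T:H^1_0\to H^1$ is bounded, so we may
replace $\sigma$ by a nearby element of $C_c^\infty(\Omega)$.

\emph{Step 3.} Take $u_0=0$ and $\varphi_0=\varepsilon\sigma$, so that
$\rho_0=\det(\I+\varepsilon\na\sigma)$. By \eqref{bound}, $\|\ka\phi(0)\|_{H^2}=O(\varepsilon)$.
Hence $(\Delta-\ka)(\phi(0)-\varepsilon T\sigma)=O(\varepsilon^2)$ in $L^2\cap L^{6/5}$. It follows
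that $\phi(0)-\varepsilon T\sigma=O(\varepsilon^2)$ in $V$, and by Lemma \ref{ell} its gradient is
$O(\varepsilon^2)$ in $H^1$. For small $\varepsilon>0$ we conclude that $\na\phi(0)\not\equiv0$ on
$\Gamma$. By Step 1, $\na\phi(0)\notin H^3$.
\end{proof}

\end{document}
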